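\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ta}{\tilde\angle}
\newcommand{\dG}{d_\Gamma}

\begin{document}

\title[Polyhedral approximation via Voronoi cells]
{Polyhedral approximation of two-dimensional spaces with curvature bounded above via Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C23}
\keywords{Upper curvature bound; polyhedral approximation; Lipschitz homotopy; Voronoi cell}

\begin{abstract}
Nagano, Shioya and Yamaguchi proved that every two-dimensional, locally compact, geodesically complete space with curvature $\le\kappa$ is a limit of polyhedral spaces of the same kind under almost $1$-Lipschitz homotopy equivalences. We give a short proof that needs no information about the singular set. The approximating spaces are obtained by coning off the boundaries of weighted Voronoi cells, and their faces are triangles of constant curvature $\kappa$.
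\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout the paper, $X$ is a two-dimensional, locally compact, geodesically complete, locally $\CAT(\kappa)$-space. Following \cite{NSY1}, we understand such spaces to be complete and geodesic, and hence proper.

In general $X$ is not a polyhedron, even locally. Burago and Buyalo \cite{BB} characterized the two-dimensional polyhedra with curvature $\le\kappa$, and raised the problem of approximating general spaces by them. Nagano, Shioya and Yamaguchi \cite{NSY2} solved this problem in a strong form, which we now recall.

A map $f:Y\to X$ is an \emph{$(L,\e)$-Lipschitz homotopy equivalence} if there is a map $g:X\to Y$, together with homotopies defined for times in $[0,\e]$ from $f\circ g$ and $g\circ f$ to the identities, such that both maps and both homotopies are $L$-Lipschitz.

\begin{thm}[{\cite[Theorem 1.1]{NSY2}}]\label{thm:main}
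For every $p\in X$ there are pointed two-dimensional, locally compact, geodesically complete, polyhedral locally $\CAT(\kappa)$-spaces $(X_n,p_n)$ and pointed Gromov--Hausdorff $o_n$-approximations $\varphi_n:(X_n,p_n)\to(X,p)$ which are $(C_n,\e_n)$-Lipschitz homotopy equivalences, where $C_n\to1$, $\e_n\to0$ and $o_n\to0$.
\end{thm}

The proof in \cite{NSY2} has three ingredients:
\begin{itemize}
\item the structure theory of \cite{NSY1}, which describes small balls and the singular set by means of ruled surfaces;
\item surgeries along the singular set, justified by the gluing theorem of \cite{BB} for edges of finite turn variation;
\item an inductive construction of Lipschitz maps on each surgery piece.
\end{itemize}
The proof given here needs none of them. Besides textbook material, it quotes only Kleiner's homological description of dimension, and that only once. It yields the following more precise statement, in which $M^2_\kappa$ is the model surface of curvature $\kappa$.

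\begin{thm}\label{thm:complex}
There is an absolute constant $C$ with the following property. For every sufficiently small $\e>0$ there is a connected, locally finite, two-dimensional simplicial complex $K$, whose simplices are geodesic simplices of $M^2_\kappa$, such that:
\begin{enumerate}
\item with its length metric, $K$ is complete, geodesically complete and locally $\CAT(\kappa)$;
\item there are $(1+C\e)$-Lipschitz maps $f:K\to X$ and $g:X\to K$, with $f$ surjective;
\item there are homotopies $F:X\times[0,\e]\to X$ from $f\circ g$ to $1_X$ and $G:K\times[0,\e]\to K$ from $g\circ f$ to $1_K$, which are $(1+C\e)$-Lipschitz in the first variable and $C\e$-Lipschitz in the second.
\end{enumerate}
\end{thm}

\begin{rem}
We make no connectedness assumption on the spaces of directions, so $X$ may have one-dimensional parts. Unlike the surgeries of \cite{NSY2}, our construction changes the metric everywhere. The Gauss--Bonnet theorem and the characterization theorem of \cite{NSY2} are not treated here.
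\end{rem}

Let us outline the proof. We cover $X$ by small balls, none of which contains the center of another, and form the associated additively weighted Voronoi cells. Each cell is star-shaped, and geodesics from its center cross its boundary transversally. Because $\dim X=2$, the boundary is a graph. Joining its edges to the center by comparison triangles gives $K$. The link condition holds because a short loop in a link would produce a disk that the boundary of the cell forbids. The map $g$ preserves the distance from the center, up to a small correction. Its angular coordinate takes values in a graph, and is supplied by Helly's theorem for trees.

Several ideas are borrowed. Replacing triangles by comparison triangles is classical for surfaces \cite{AZ}. In the present setting it is the basic surgery of \cite{NSY1,NSY2}, where it is applied to cones over trees, and geodesic homotopies are also used in \cite{NSY2}. The estimates of Subsection \ref{ssec:fine} are forms of the strainer property of distance functions, due to Otsu--Tanoue and Lytchak--Nagano (see \cite[Proposition 7.3]{LN} and \cite[Section 2]{NSY1}); we prove what we need. Ricks \cite{Ri} and Lytchak--Stadler \cite{LS} used top-dimensional homology to control fillings of Jordan curves, and \cite{LS} anticipates that such methods should simplify the theory of \cite{NSY1}. The balls are selected as in Besicovitch's covering theorem, and the extension argument is that of Aronszajn and Panitchpakdi \cite{AP}.

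Section \ref{sec:prelim} collects the preliminaries. In Section \ref{sec:cell} we study a single cell. In Section \ref{sec:complex} we construct $K$ and verify the curvature bound. In Section \ref{sec:maps} we construct the maps and homotopies, and prove both theorems.

\section{Preliminaries}\label{sec:prelim}

We write $|x,y|$ for distance, $d_p=|p,\cdot\,|$, and $[x,y]$ for a geodesic segment. The closed and open balls are $B(p,r)$ and $\mathring B(p,r)$. The direction of $[x,y]$ at $x$ is $\uparrow_x^y\in\Sigma_x$, and $\ta$ denotes comparison angles in $M_\kappa^2$. The function $\sn$ solves $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. An \emph{endpoint} of a graph is a vertex of degree one; graphs may have isolated vertices.

The letter $C$ denotes absolute constants, which may change from line to line, and $O(a)$ is a quantity of modulus at most $Ca$. We fix $\e>0$, small compared with these constants, and put
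\[
\lambda:=\e^2,\qquad \delta:=\e^3 .
\]

\subsection{Standard results}

We freely use the basic properties of $\CAT(\kappa)$-spaces \cite{BH}, in particular the monotonicity of comparison angles and the first variation formula. In a small $\CAT(\kappa)$-ball, Alexandrov's lemma \cite[I.2.16]{BH} gives
\begin{equation}\label{eq:alex}
\angle xvz+\angle zvy\le\ta xvy\qquad\text{if } z\in[x,y],\ v\notin[x,y].
\end{equation}
Each $\Sigma_p$ is $\CAT(1)$. A closed curve of length $<2\pi$ in a $\CAT(1)$-space lies in a ball of radius $<\pi/2$, centered at the midpoint of two points that bisect the curve.

\begin{thm}[{\cite[Theorem A]{Kl}}]\label{thm:kleiner}
In a space with curvature bounded above and of dimension at most two, the singular homology $H_3(W,W')$ vanishes for all open sets $W'\subset W$.
\end{thm}

\begin{thm}[{\cite[II.5.2, II.5.6, II.5.10]{BH}}]\label{thm:link}
Let $K$ be a locally finite $M_\kappa$-simplicial complex of dimension at most two. If all injective loops in the links of vertices have length $\ge2\pi$, then $K$ is locally $\CAT(\kappa)$. If, in addition, no such link is a single point or has an endpoint, then geodesics in $K$ are locally extendable.
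\end{thm}

In \cite{BH} the complex has finitely many shapes. The assertions and their proofs are local, so local finiteness suffices.

\subsection{Fine radii}\label{ssec:fine}

\begin{defn}
A number $r\in(0,1]$ is \emph{fine} at $p$ if $|\kappa|r^2\le\delta$, the ball $U=B(p,20r)$ is convex and $\CAT(\kappa)$, and
\[
\ta xpy\le\angle xpy+\delta\qquad\text{for all }x,y\in U\setminus\{p\}.
\]
\end{defn}

\begin{lem}\label{lem:fine}
All sufficiently small $r$ are fine at $p$.
\end{lem}

\begin{proof}
Let $S$ be the boundary sphere of a small $\CAT(\kappa)$-ball around $p$. For $x,y\in S$, take the comparison angle at $p$ of the points at distance $t$ from $p$ on $[p,x]$ and $[p,y]$. It is continuous in $(x,y)$, and as $t\downarrow0$ it decreases to the continuous function $\angle xpy$. By Dini's theorem the convergence is uniform. Every short segment from $p$ extends to $S$, so the lemma follows by monotonicity.
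\end{proof}

In the rest of this section $r$ is fine at $p$, and we rescale so that $r=1$. Then $|\kappa|\le\delta$, and $\sn t=(1+O(\delta))t$ for $0\le t\le40$. A \emph{radial geodesic} is a unit speed geodesic $[0,20]\to U$ starting at $p$. Every point of $U$ lies on one.

For $t=d_p(x)$ and $t'=d_p(y)$, the law of cosines reads
\begin{equation}\label{eq:cos}
\sn^2\frac{|x,y|}2=\sn^2\frac{t-t'}2+\sn t\,\sn t'\,\sin^2\frac{\ta xpy}2 .
\end{equation}
Constant speed geodesics $\alpha,\beta:[0,1]\to U$ satisfy
\begin{equation}\label{eq:conv}
|\alpha(u),\beta(u)|\le(1+C\delta)\bigl((1-u)|\alpha(0),\beta(0)|+u|\alpha(1),\beta(1)|\bigr).
\end{equation}
When they have a common end, this follows from the law of cosines and monotonicity. In general, insert the geodesic $[\alpha(0),\beta(1)]$.

\begin{lem}\label{lem:diverge}
For radial geodesics $\alpha,\beta$, put $\chi(t):=|\alpha(t),\beta(t)|/t$. If $0<s\le t$ and $1/2\le t\le10$, then
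\[
\chi(t)\le(1+C\delta)\chi(s)+C\delta(t-s).
\]
\end{lem}

\begin{proof}
By fineness and \eqref{eq:cos}, all values of $\chi$ equal $2\sin\frac12\angle(\alpha,\beta)+O(\delta)$. Thus $\chi(20)\le\chi(s)+C\delta$. Apply \eqref{eq:conv} on $[s,20]$, with $u=(t-s)/(20-s)$. It gives $t\chi(t)\le(1+C\delta)(t\chi(s)+Cu\delta)$.
\end{proof}

\begin{lem}\label{lem:strain}
Let $x\in B(p,1)\setminus\{p\}$ and $y\in B(p,2)\setminus\{x\}$. If $\zeta\in\Sigma_x$ is the direction of an extension of $[p,x]$, then
\[
\ta pxy+\angle(\uparrow_x^y,\zeta)\le\pi+C\sqrt\delta .
\]
\end{lem}

\begin{proof}
Extending $[x,y]$ does not decrease the left side, so we may replace $y$ by a point with $|x,y|=3$. Take $z$ on the extension of $[p,x]$ with $|x,z|=3$. In a comparison triangle $\tilde p\tilde x\tilde y$, prolong $[\tilde p,\tilde x]$ by $3$ to a point $\tilde z$. Then
\[
\ta ypz\le\angle ypx+\delta\le\angle\tilde y\tilde p\tilde z+\delta,
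\]
so $|y,z|\le|\tilde y,\tilde z|+C\delta$. The triangles $yxz$ and $\tilde y\tilde x\tilde z$ both have two sides of length $3$. Hence
$\angle yxz\le\angle\tilde y\tilde x\tilde z+C\sqrt\delta=\pi-\ta pxy+C\sqrt\delta$.
\end{proof}

\subsection{Angular length}

Let $c$ be a Lipschitz curve in $U\setminus\{p\}$, and put $t=d_p\circ c$. By \eqref{eq:cos}, the \emph{angular speed}
$\omega_c(s):=\lim_{h\to0}\ta c(s)\,p\,c(s+h)/|h|$
exists almost everywhere, and
\begin{equation}\label{eq:speed}
|\dot c|^2=\dot t^{\,2}+\sn^2(t)\,\omega_c^2 .
\end{equation}
The \emph{angular length} $A(c):=\int\omega_c$ has the following properties.
\begin{itemize}
\item[(A1)] If $c'$ is Lipschitz and $c'(s)\in(p,c(s)]$ for all $s$, then $\omega_{c'}\le\omega_c$.
\item[(A2)] If $c$ joins $x$ to $y$, then $\angle xpy\le A(c)$.
\item[(A3)] If $d_p\ge t_0>0$ on $[x,y]$, then
\[
A([x,y])\le\frac{\sqrt{|x,y|^2-(d_p(x)-d_p(y))^2}}{\sn t_0}.
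\]
\end{itemize}
The first two follow from the monotonicity of comparison angles. The third follows from \eqref{eq:speed} and Jensen's inequality.

\section{Local structure of Voronoi cells}\label{sec:cell}

\begin{defn}
A locally finite family of open balls $B_p=\mathring B(p,w_p)$, $p\in P$, is \emph{sparse} if each $w_p$ is fine at $p$, and $p\notin B_q$ whenever $p\ne q$. For such a family put $h_p:=d_p-w_p$ and
\[
\phi_p:=\min\Bigl\{0,\inf_{q\ne p}h_q\Bigr\}-h_p,\qquad
V_p:=\{\phi_p\ge0\},\qquad \Gamma_p:=\{\phi_p=0\}.
\]
We call $V_p$ the \emph{cell} with \emph{center} $p$.
\end{defn}

In this section the family need not cover $X$. We fix $p$, rescale so that $w_p=1$, and write $\phi,V,\Gamma$. The function $\phi$ is $2$-Lipschitz. Sparseness gives $h_q\ge-d_p$ for $q\ne p$, and so
\begin{equation}\label{eq:phi}
1-2d_p\le\phi\le1-d_p .
\end{equation}

\subsection{Transversality}

\begin{lem}\label{lem:trans}
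Each radial geodesic $\alpha$ meets $\Gamma$ at exactly one point $\alpha(a)$, and $1/2\le a\le1$. The value $\phi(\alpha(t))$ has the sign of $a-t$, and $|\phi(\alpha(t))|\ge|t-a|/4$.
\end{lem}

\begin{proof}
Suppose $x=\alpha(t)\in B_p\cap B_q$ with $q\ne p$. Then $[p,q]$ is the longest side of the triangle $pxq$, so $\ta pxq\ge\pi/3-C\delta$.

Apply Lemma \ref{lem:strain} at whichever of $p,q$ has the larger radius, with the other center as $y$. This gives
\[
\angle pxq\ge\pi-\angle(\uparrow_x^y,\zeta)\ge\pi/3-C\sqrt\delta .
\]
Apply it again at $p$, with $y\in(x,q]$ close to $x$. This gives $\angle(\uparrow_x^q,\dot\alpha(t))\le2\pi/3+C\sqrt\delta$. So the right derivative of $h_q\circ\alpha$ at $t$ is at most $2/3$.

Where the minimum in the definition of $\phi$ is negative, it is attained by some $h_q$ with $x\in B_q$. Hence the upper right derivative of $\phi\circ\alpha$ is at most $-1/3$ on $[0,1)$. Together with \eqref{eq:phi}, this proves the lemma for $t\le1$. For $t\ge1$, the function $\phi\circ\alpha$ is nonincreasing, and therefore
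$-\phi(\alpha(t))\ge\max\{(1-a)/3,\,t-1\}\ge(t-a)/4$.
\end{proof}

We write $R:=d_p|_\Gamma$. For $x\in U$ with $\phi(x)\le0$, let $\Pi(x)$ be the point of $\Gamma$ on $[p,x]$.

\begin{cor}\label{cor:lip}
The map $\Pi$ is Lipschitz, and $|R(y)-R(y')|\le C\,\ta ypy'$ for all $y,y'\in\Gamma$.
\end{cor}

\begin{proof}
Let $\Pi(x)$ and $\Pi(x')$ divide $[p,x]$ and $[p,x']$ in the ratios $u\ge u'$, and let $x''$ divide $[p,x']$ in the ratio $u$. By \eqref{eq:conv}, $|\Pi(x),x''|\le2|x,x'|$. By Lemma \ref{lem:trans}, $|x'',\Pi(x')|\le4|\phi(x'')|\le16|x,x'|$.

Next, if $R(y)\le R(y')$, take $y''\in[p,y']$ with $d_p(y'')=R(y)$. Then
$R(y')-R(y)\le4\phi(y'')\le8|y,y''|\le C\,\ta ypy'$.
\end{proof}

\subsection{The angular metric of the boundary}

Let $\dG(y,y')\in[0,\infty]$ be the infimum of $A(c)$ over Lipschitz curves $c$ in $\Gamma$ from $y$ to $y'$. By Corollary \ref{cor:lip} and \eqref{eq:speed}, such curves satisfy
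\begin{equation}\label{eq:graph}
|\dot t|\le|\dot c|\le C\omega_c,\qquad\text{so}\qquad |R(y)-R(y')|\le|y,y'|\le C\dG(y,y').
\end{equation}

We compare $\dG$ with a distance in which radial motion is cheap. For Lipschitz curves in $B(p,2)\setminus\{p\}$, put
\[
A_\lambda(c):=A(c)+\lambda\int|\dot t| ,
\]
and let $\varrho(x,x')\in[0,\infty]$ be the infimum of $A_\lambda$ over such curves from $x$ to $x'$. The next estimate is the key to the Lipschitz constants.

\begin{prop}\label{prop:key}
We have $\dG\le(1+C\e)\varrho$ on $\Gamma\times\Gamma$.
\end{prop}

\begin{proof}
Let $c$ join $y,y'\in\Gamma$, and suppose first that $\ell:=A_\lambda(c)\le3\e$. Take radial geodesics $\alpha,\beta$ through $y,y'$, and put
\[
s:=\min d_p\circ c,\qquad t:=\max\{R(y),R(y')\}+32\ell .
\]
Then $t-s\le\ell/\lambda+32\ell$. Projecting $c$ radially to the sphere of radius $s$, we get $\chi(s)\le(1+C\delta)\ell$ from (A1). Since $\delta/\lambda=\e$, Lemma \ref{lem:diverge} gives $\chi(t)\le(1+C\e)\ell$.

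Thus the segment $[\alpha(t),\beta(t)]$ has length at most $4\ell$, and by (A3) its angular length is at most $(1+C\e)\ell$. Since $\phi(\alpha(t))\le-8\ell$, we have $\phi\le0$ on it. Its image under $\Pi$ joins $y$ to $y'$ in $\Gamma$, and (A1) gives $\dG(y,y')\le(1+C\e)\ell$.

If $\ell>3\e$, cut $c$ into pieces with $\e\le A_\lambda\le2\e$. Join each cut point to $\Gamma$ by a radial segment, for which $A_\lambda\le2\lambda$. Adding these segments multiplies $A_\lambda$ of each piece by at most $1+4\e$. Now apply the first case to the pieces and sum.
\end{proof}

In particular, by (A3),
\begin{equation}\label{eq:bilip}
\dG(y,y')\le C|y,y'|\qquad\text{if }|y,y'|\le1/4 .
\end{equation}
So $\dG$ is locally bi-Lipschitz to the metric of $X$. Hence $(\Gamma,\dG)$ is compact and has finitely many components, each of which is geodesic. Balls and segments in $\Gamma$ refer to $\dG$.

\subsection{Graph structure}

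The following lemma is the only place where the bound $\dim X\le2$ is used.

\begin{lem}\label{lem:jordan}
For every Jordan curve $J\subset\Gamma$ and every $\xi\in\Sigma_p$, there is $y\in J$ with $\angle(\xi,\uparrow_p^y)>2$.
\end{lem}

\begin{proof}
Suppose not, and let $0<\eta\le\delta$. Cut $J$ into arcs of diameter $\le\eta$ at points $\alpha_k(a_k)$, where the $\alpha_k$ are radial geodesics. For $0\le u\le9$, let $J_u$ be the closed geodesic polygon with vertices $\alpha_k(a_k+u)$. By Lemma \ref{lem:diverge} its sides have length at most $C(\eta+\delta u)$, while $\phi\le-u/4$ at its vertices. Hence $J$ is homotopic to $J_0$, and then to $J_9$, inside the open set
\[
W_1:=\{\phi<C\eta\}\cap\mathring B(p,20).
\]

Take a point $o$ with $d_p(o)=10$ whose direction is within $\delta$ of $\xi$. For $z\in J_9$ we have $d_p(z)\ge9.4$, and fineness gives $|o,z|\le20\sin1+C\delta<17$. So $d_p\ge(10+9.4-17)/2>1$ on $[o,z]$. Coning $J_9$ from $o$ shows that $J$ is contractible in $W_1$.

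The curve $J$ is also contractible in the open $\eta$-neighborhood $W_2$ of the cone $p*J:=\bigcup_{y\in J}[p,y]$. Since $\mathring B(p,20)$ is contractible, Theorem \ref{thm:kleiner} gives $H_2(W_1\cup W_2)=0$. By the Mayer--Vietoris sequence, $J$ is null-homologous in $W_1\cap W_2$.

By Lemma \ref{lem:trans}, $(p*J)\cap\{\phi\le0\}=J$. So, as $\eta\to0$, the set $W_1\cap W_2$ lies in any given neighborhood of $J$. But some neighborhood retracts onto the circle $J$, a contradiction.
\end{proof}

By (A2) and Lemma \ref{lem:jordan}, no ball of radius $2$ in $\Gamma$ contains a Jordan curve. Therefore \emph{the unit balls of $\Gamma$ are convex, compact $\mathbb R$-trees}. In a tree, a curve covers the arc between its ends. It follows that the $\dG$-length of a Lipschitz arc equals its angular length.

Define the \emph{model cell}
\[
\tilde V:=\{(t,y): y\in\Gamma,\ 0\le t\le R(y)\},
\]
where $\{t=0\}$ is collapsed to a point. We give it the line element $dt^2+\sn^2(t)\,dy^2$, with $dy$ the line element of $\dG$. Let $f_0(t,y)$ be the point of $[p,y]$ at distance $t$ from $p$. By Lemma \ref{lem:trans}, $f_0$ maps $\tilde V$ onto $V$. By (A1) and \eqref{eq:speed}, $f_0$ does not increase the length of curves lying over an arc of $\Gamma$.

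\begin{prop}\label{prop:graph}
$\Gamma$ is a finite graph with rectifiable edges. It has no endpoints and is not a single point.
\end{prop}

\begin{proof}
We first transfer geodesic completeness to $\Gamma$, in the following form:
\begin{equation}\label{eq:extend}
\begin{gathered}
\text{if } 0<\sigma:=\dG(x,y)<\e,\text{ there is } z\in\Gamma\text{ with}\\
\dG(x,z)<2\sigma\quad\text{and}\quad\dG(y,z)>\sigma .
\end{gathered}
\end{equation}
By \eqref{eq:graph}, we can choose $s=R(x)-O(\sigma)$ such that $R\ge s+2\sigma$ on the $2\sigma$-ball around $x$ in $\Gamma$. Put $x':=f_0(s,x)$, $y':=f_0(s,y)$ and $k:=|x',y'|$. Then $k\le\sigma\sn s$. Proposition \ref{prop:key}, applied to the broken geodesic $xx'y'y$, gives $\sigma\le(1+C\e)k/s+C\lambda\sigma$. Hence $k=(1+O(\e))s\sigma$.

Extend $[y',x']$ by $k$ to a point $z'$, and put $s':=d_p(z')$, so that $|s-s'|\le k$. Let $z$ be the point of $\Gamma$ on a radial geodesic through $z'$. Then $|z,z'|\le4|\phi(z')|\le8|x,z'|\le C\sigma$. Proposition \ref{prop:key}, applied to $xx'z'z$, gives $\dG(x,z)\le(1+C\e)\sigma$.

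Thus $R\ge\max\{s,s'\}$ on the segment from $y$ to $z$ in $\Gamma$, and the coordinate line from $(s,y)$ to $(s',z)$ lies in $\tilde V$. Its image under $f_0$ joins $y'$ to $z'$, so
\[
4k^2\le k^2+(1+C\e)s^2\dG(y,z)^2 .
\]
Hence $\dG(y,z)\ge(\sqrt3-C\e)\sigma$, which proves \eqref{eq:extend}.

Now let $T$ be the unit ball around a point $o\in\Gamma$. We claim that $\dG(o,\cdot)$ has no local maximum at any $x$ with $0<\dG(o,x)<1$. Take $y$ close to $x$ on the segment from $o$ to $x$, and take $z$ as in \eqref{eq:extend}. Since $\dG(x,z)<\dG(x,y)+\dG(y,z)$, the points $x$ and $z$ lie in the same component of $T\setminus\{y\}$. So $\dG(o,z)>\dG(o,x)$, as claimed.

For $y\in T$, maximize $\dG(o,\cdot)$ on the closure of a component of $T\setminus\{y\}$ not containing $o$. By the claim, this component reaches the unit sphere. Hence the segments from $o$ to the unit sphere are dense in $T$, unless $T=\{o\}$. Two such segments that differ at time $1/2$ end at distance $\ge1$ from each other. By compactness, the open ball of radius $1/2$ around $o$ is a finite tree.

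So $\Gamma$ is a finite graph, and the claim excludes endpoints. The edges are rectifiable by \eqref{eq:graph}. Finally, a geodesic through $p$ meets $\Gamma$ on both sides of $p$.
\end{proof}

\begin{lem}\label{lem:retract}
There is a map $\psi:V\setminus\{p\}\to\Gamma$ which is the identity on $\Gamma$ and satisfies $\dG(\psi(x),\psi(x'))\le(1+C\e)\varrho(x,x')$.
\end{lem}

\begin{proof}
Let $L_0=1+C\e$ be the constant in Proposition \ref{prop:key}, and put $L:=L_0+\e$. By Zorn's lemma, it suffices to extend an $L$-Lipschitz retraction $\psi:(S,\varrho)\to(\Gamma,\dG)$, where $\Gamma\subset S\subset V\setminus\{p\}$, to one more point $x$. For this we need a common point of the closed balls $D_a\subset\Gamma$ with center $\psi(a)$ and radius $L\varrho(a,x)$, for $a\in S$ with $\varrho(a,x)<\infty$. These balls intersect pairwise.

Every point of $V\setminus\{p\}$ is within $\varrho$-distance $\lambda$ of $\Gamma$. Choose such points $y,y_a\in\Gamma$ for $x$ and $a$. Then
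\[
\dG(\psi(a),y)\le L\lambda+L_0\varrho(y_a,y)\le L_0\varrho(a,x)+6\lambda .
\]
The radius of $D_y$ is at most $2\lambda$, so $D_a\supset D_y$ whenever $\varrho(a,x)\ge8\e$. The remaining balls have radius at most $16\e$ and meet $D_y$. They are therefore pairwise intersecting compact subtrees of the unit ball around $y$. By Helly's theorem for trees they have a common point.
\end{proof}

\section{Construction of the polyhedral space}\label{sec:complex}

\subsection{The Voronoi graph}

We return to the original scale of $X$.

\begin{lem}\label{lem:cover}
There is a sparse family that covers $X$ and in which any three distinct cells have finite intersection.
\end{lem}

\begin{proof}
Choose a fine radius $r(x)\in\{2^{-m}:m\ge0\}$ at each point $x$. For $m=0,1,\dots$ in turn, consider the points with $r(x)=2^{-m}$ that are not yet covered. Select a maximal $2^{-m}$-separated subset of them, and add the open $2^{-m}$-balls around the selected points.

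The resulting balls cover $X$, and none contains the center of another. A compact set is covered after finitely many stages, so it contains only finitely many centers. As $X$ is proper and the radii are at most $1$, the family is locally finite.

Enumerate the centers as $p_1,p_2,\dots$, and shrink the radii one at a time to values $w_k<r(p_k)$. By compactness, every $w_k$ close to $r(p_k)$ preserves the covering property. By local finiteness, the final family still covers $X$.

For $i<j<k$, apply Proposition \ref{prop:graph} to the sparse family consisting of the $i$-th and $j$-th balls alone. It shows that $\{h_{p_i}=h_{p_j}\le0\}$ lies in a finite graph with rectifiable edges. On such a graph, the Lipschitz function $d_{p_k}-h_{p_i}$ takes almost every value only finitely often. So for almost every $w_k$, the sets $\{h_{p_i}=h_{p_j}=h_{p_k}\le0\}$ with $i<j<k$ are finite. We choose such a $w_k$.
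\end{proof}

Fix this family. Since $\min_qh_q<0$ everywhere, we have
\[
V_p=\Bigl\{h_p=\min_qh_q\Bigr\},\qquad \Gamma_p=V_p\cap\bigcup_{q\ne p}V_q .
\]
The cells form a locally finite closed cover of $X$. Put $\Lambda:=\bigcup_p\Gamma_p$. Then $\phi_p\le0$ on every other cell, and in particular on $\Lambda$.

Declare as vertices the vertices of all the $\Gamma_p$ and all points lying in three cells. Each $\Gamma_p$ contains finitely many of them. An open edge of $\Gamma_p$ is partitioned by finitely many closed sets $V_q$ with $q\neq p$. So it lies in just one of them, and is also an edge of $\Gamma_q$. Thus $\Lambda$ is a locally finite graph, the $\Gamma_p$ are subgraphs, and each edge belongs to exactly two of them.

\begin{lem}\label{lem:angle}
Let $q_1,\dots,q_m$, $m\ge2$, be distinct centers whose cells contain a point $v$, and put $\mu:=\e\min_iw_{q_i}$. Let $a_1,\dots,a_m$ and $a_{m+1}=a_1$ be points of $B(v,\mu)\setminus\{v\}$ with $a_i,a_{i+1}\in\Gamma_{q_i}$. Suppose that $v$ lies on an arc from $a_1$ to $a_2$ in $\Gamma_{q_1}\cap B(v,\mu)$. Then
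\[
\sum_{i=1}^m\bigl(\ta a_ivq_i+\ta q_iva_{i+1}\bigr)\ge2\pi .
\]
\end{lem}

\begin{proof}
We work in the $\CAT(\kappa)$-ball $B(q_j,20w_{q_j})$ for which $w_{q_j}$ is largest. Let $Q$ be the closed geodesic polygon $a_1q_1a_2\cdots a_mq_m$. By Lemma \ref{lem:trans} it meets $\Lambda$ only at the points $a_i$, so it misses $v$.

Suppose that the sum is less than $2\pi$. For $z\in Q$, follow both paths in $Q$ from $a_1$ to $z$. The triangle inequality and \eqref{eq:alex} give $2\angle a_1vz<2\pi$, so $v\notin[a_1,z]$. Coning $Q$ from $a_1$ therefore gives a continuous map $D$ of a disk into $X\setminus\{v\}$ with boundary $Q$.

The function $\varphi:=\phi_{q_1}\circ D$ is nonnegative on the boundary arc $a_1q_1a_2$ and nonpositive on the complementary arc. Hence its zero set contains a continuum joining the two ends of these arcs. Indeed, for each $\eta>0$ the Mayer--Vietoris sequence of $\{\varphi>-\eta\}$ and $\{\varphi<\eta\}$ joins the ends by a path in $\{|\varphi|<\eta\}$, and we take a Hausdorff limit. The image of this continuum is a connected set $Z\subset\Gamma_{q_1}\setminus\{v\}$ containing $a_1$ and $a_2$.

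By \eqref{eq:conv}, each $x\in Z$ is within $C\mu$ of a point $x'$ on some $[v,q_i]$. As $\phi_{q_i}(x)\le0$, Lemma \ref{lem:trans} gives $|x',v|\le4\phi_{q_i}(x')\le C\mu$. So $Z\subset B(v,C\mu)$. By \eqref{eq:bilip}, both $Z$ and the given arc lie in the unit ball around $v$ in $\Gamma_{q_1}$. This ball is a tree in which $v$ separates $a_1$ from $a_2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:convex}
Along each edge $e$ of $\Gamma_p$, the function $d_p$ is convex with respect to the arclength of $X$.
\end{cor}

\begin{proof}
Let $e\subset V_p\cap V_q$, and let $a,v,b$ lie in this order on a short subarc of $e$. By Lemma \ref{lem:angle} with $m=2$, we have $\ta avo+\ta ovb\ge\pi$ for some $o\in\{p,q\}$. So the cosines of these two angles have nonpositive sum. The convexity of distance in $M_\kappa^2$ at this scale gives $d_o(a)-d_o(v)\ge-|a,v|\cos\ta avo$, and likewise for $b$. Since $d_p-d_q$ is constant on $e$, we obtain
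\[
\frac{d_p(a)-d_p(v)}{|a,v|}+\frac{d_p(b)-d_p(v)}{|b,v|}\ge0 .
\]
Thus, on the vertices of a fine inscribed polygon, $d_p$ is a convex function of length along the polygon. Let the mesh tend to zero.
\end{proof}

\subsection{The link condition}

By Corollary \ref{cor:convex}, we can subdivide $\Lambda$ into a locally finite simplicial graph in which every edge $e$ satisfies:
\begin{itemize}
\item[(E1)] its length is at most $\e w_p$ whenever $V_p$ meets $e$;
\item[(E2)] if $e\subset\Gamma_p$, the derivative of $d_p$ along $e$ oscillates by at most $\e$.
\end{itemize}

Let $K_p$ be the simplicial cone over $\Gamma_p$ with apex $p$, and let $K$ be the union of the $K_p$, glued along $\Lambda$. Give each edge of $K$ the distance in $X$ between its ends as its length. Realize each triangle $pab$ as the comparison triangle in $M_\kappa^2$. It is nondegenerate, because $0<\ta apb<\pi$ by Corollary \ref{cor:lip} and (E1). The complex $K$ is locally finite, and it is connected because $X$ is.

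\begin{prop}\label{prop:cat}
$K$ is locally $\CAT(\kappa)$, and its geodesics are locally extendable.
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:link}.

The link of a center $p$ is the graph $\Gamma_p$, with edge lengths $\ta apb\ge\angle apb$. Suppose that an injective loop $J$ in it has length $<2\pi$. The directions of its vertices span a closed polygon of length $<2\pi$ in $\Sigma_p$, so they lie within $\pi/2$ of some $\xi$. By (E1), the directions of all points of $J\subset\Gamma_p$ lie within $\pi/2+C\e<2$ of $\xi$. This contradicts Lemma \ref{lem:jordan}. By Proposition \ref{prop:graph}, this link has no endpoints and is not a point.

The link of a vertex $v$ of $\Lambda$ is bipartite. Its vertices are the centers $q$ with $v\in V_q$ and the neighbors $a$ of $v$ in $\Lambda$. It has an edge $qa$, of length $\ta qva$, when the edge $va$ lies in $\Gamma_q$. An injective loop has the form $a_1q_1\cdots a_mq_m$ with $m\ge2$, and its length is at least $2\pi$ by (E1) and Lemma \ref{lem:angle}. In this link each $a$ has degree two. The degree of $q$ is that of $v$ in $\Gamma_q$, which is not one. Finally, the link contains at least two centers.
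\end{proof}

\section{Lipschitz homotopy equivalences}\label{sec:maps}

When working in one cell, we again rescale so that $w_p=1$ and use the notation of Section \ref{sec:cell}.

\begin{lem}\label{lem:straight}
There is a homeomorphism $\Psi:\tilde V\to K_p$ that changes lengths of curves by factors $1+O(\e)$. For each edge $e$ of $\Gamma$, the map $y\mapsto\Psi(R(y),y)$ sends $e$ onto the corresponding edge of $K$, proportionally to the arclength of $X$. Over $e$, the map $\Psi$ extends to a map $[0,2]\times e\to M_\kappa^2$ with the same bound on lengths.
\end{lem}

\begin{proof}
Parametrize $e$ by $X$-arclength as $c:[0,l]\to\Gamma$, with ends $a,b$. Put $t=d_p\circ c$, $d=|a,b|$ and $k=(t(l)-t(0))/l$. By (E2), $\dot t=k+O(\e)$. By \eqref{eq:speed} and \eqref{eq:graph}, $1-\dot t^{\,2}\ge1/C$. Since $l\le\e$, we get
\begin{equation}\label{eq:omega}
\omega_c=(1+O(\e))\sqrt{1-k^2}\,/\,t(0).
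\end{equation}
We have $A(c)=\dG(a,b)$. Proposition \ref{prop:key} and (A3), applied to $[a,b]$, therefore give
\[
l\sqrt{1-k^2}\le(1+C\e)\bigl(\sqrt{d^2-k^2l^2}+\lambda d\bigr).
\]
Squaring, we obtain $d\le l\le(1+C\e)d$.

Parametrize the side $ab$ of the comparison triangle with constant speed on $[0,l]$. Let $(\bar t(s),\theta(s))$ be its polar coordinates around the apex. Its speed is $1+O(\e)$. The derivative of $\bar t$ has mean $k$ and is $C$-Lipschitz, so it equals $k+O(\e)$. Hence $\dot\theta$ also satisfies \eqref{eq:omega}. The ratio $\nu:=\bar t/t$ equals $1$ at both ends, and $\dot\nu=O(\e)$.

Define $\Psi(r,c(s))$ to be the point with polar coordinates $(\nu(s)r,\theta(s))$. Then
\[
d\theta=(1+O(\e))\,dy,\qquad d(\nu r)=(1+O(\e))\,dr+O(\e)\,r\,dy ,
\]
which gives the bound on lengths. Over the vertices, including the isolated ones, $\Psi$ preserves $r$. So the maps over the edges fit together.
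\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
\ \par\smallskip\noindent
{\bf The map $f$.}
Put $f:=f_0\circ\Psi^{-1}$ on $K_p$. By Lemma \ref{lem:straight}, these maps agree along $\Lambda$. The map $f:K\to X$ is surjective. It is $(1+C\e)$-Lipschitz on each simplex, and hence on $K$.

As $f(K_p)=V_p$, the preimage of a bounded set lies in finitely many $K_p$. So $K$ is proper, and Proposition \ref{prop:cat} gives (1). The complex $K$ contains a triangle, since otherwise $X$ would be a countable union of segments and hence one-dimensional.

\smallskip\noindent
{\bf The map $g$.}
For $(t,y)\in\tilde V$ with $t>0$, put $y^*:=\psi(f_0(t,y))$. Applying Lemma \ref{lem:retract} to the radial segment from $f_0(t,y)$ to $y$, we get $\dG(y,y^*)\le2\lambda(R(y)-t)$. Since $R$ is $C$-Lipschitz for $\dG$, it follows that
\begin{equation}\label{eq:inside}
R\ge t\quad\text{on the segment from $y$ to $y^*$ in }\Gamma .
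\end{equation}
Hence $g_0(x):=(d_p(x),\psi(x))$, with $g_0(p)$ the apex, defines a map $V\to\tilde V$. It satisfies $g_0(f_0(t,y))=(t,y^*)$. Put $g:=\Psi\circ g_0$ on $V_p$. On $\Gamma_p$ this is the boundary map in Lemma \ref{lem:straight}, so $g$ is well defined on $X$.

We claim that
\begin{equation}\label{eq:pointwise}
|g(x),g(x')|\le(1+C\e)|x,x'|
\end{equation}
for $x\in V$ and all $x'\in V$ sufficiently close to $x$. This is clear for $x=p$. Otherwise put $t=d_p(x)$ and $t'=d_p(x')$. Lemma \ref{lem:retract} and (A3) give, for $x'$ close to $x$,
\[
\dG(\psi(x),\psi(x'))\le(1+C\e)\Bigl(\frac{\sqrt{|x,x'|^2-(t-t')^2}}{\sn t}+\lambda|x,x'|\Bigr).
\]
If $\psi(x)=\psi(x')$, the claim is immediate. If not, these two points lie on a common edge $e$ once $x'$ is close enough to $x$. The coordinate line from $g_0(x)$ to $g_0(x')$ in $[0,2]\times e$ has length at most $(1+C\e)|x,x'|$. The triangle over $e$ is convex in $M_\kappa^2$, so Lemma \ref{lem:straight} gives \eqref{eq:pointwise}.

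The cells form a locally finite closed cover. Thus the pointwise Lipschitz constant of $g$ is at most $1+C\e$ everywhere. As $X$ is geodesic, $g$ is $(1+C\e)$-Lipschitz. This proves (2).

\smallskip\noindent
{\bf The homotopies.}
For $x=f_0(t,y)$ we have $f(g(x))=f_0(t,y^*)$. By \eqref{eq:inside}, this point is within $C\lambda$ of $x$. Let $F(x,\cdot)$ be the constant speed geodesic from $f(g(x))$ to $x$, parametrized on $[0,\e]$. By \eqref{eq:conv}, $F(\cdot,s)$ is $(1+C\e)$-Lipschitz on each cell. As for $g$, it is therefore $(1+C\e)$-Lipschitz on $X$.

On $\tilde V$, put $H_u(t,y):=(t,y_u)$, where $y_u$, $0\le u\le1$, runs with constant speed from $y^*$ to $y$ in $\Gamma$. By \eqref{eq:inside}, $H_u$ takes values in $\tilde V$. It fixes the apex and the boundary $\{t=R(y)\}$, and its tracks have length at most $C\lambda$. Along a Lipschitz curve $(t,y)$ over an edge, Lemma \ref{lem:retract} and (A1) give
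\[
|\dot y^*|\le(1+C\e)\bigl(|\dot y|+\lambda|\dot t|\bigr).
\]
The distance between geodesics in a tree is convex, so the same bound holds for $y_u$. Hence $H_u$ increases lengths by a factor of at most $1+C\e$. The maps $G(\cdot,s):=\Psi\circ H_{s/\e}\circ\Psi^{-1}$ on the $K_p$ fit together. They define a homotopy from $g\circ f$ to $1_K$ which is $(1+C\e)$-Lipschitz in the first variable.

Since $w_p\le1$, the tracks of $F$ and $G$ have speed at most $C\lambda/\e=C\e$ in the original scale. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:complex} with $\e=\e_n\to0$. Put $X_n:=K$ and $\varphi_n:=f$, and choose $p_n\in f^{-1}(p)$. By (2) and (3), $\varphi_n$ is a $(1+2C\e_n,\e_n)$-Lipschitz homotopy equivalence, for any of the usual product metrics.

The map $g\circ f$ moves points by at most $C\e^2$. So for all $z,z'\in K$,
\[
|f(z),f(z')|\le(1+C\e)|z,z'|,\qquad
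|z,z'|\le(1+C\e)|f(z),f(z')|+2C\e^2 .
\]
Thus $f$ changes distances by $O(\sqrt\e)$ on $B(p_n,\e^{-1/2})$. Since $f$ is surjective, the image of this ball contains $B(p,\e^{-1/2}-O(\sqrt\e))$. Hence $\varphi_n$ is a pointed $o_n$-approximation with $o_n=O(\sqrt{\e_n})$.
\end{proof}

\end{document}
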